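\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{answer}[thm]{Answer}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ow}{\Omega_{\mathrm{w}}}

\title[Optimal stability of Voronoi diagrams]{The optimal Lipschitz constant in the geometric stability of Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reem proved that, in a uniformly convex space, the Voronoi cells of separated and relatively dense sites depend continuously on the sites in the Hausdorff distance. His general estimate is H\"older with exponent $1/2$. We show that the dependence is Lipschitz, and we find the best constant in every normed space. For sites that are $\eta$-separated and $\rho$-dense in a convex set, this constant is exactly $2/\beta(\eta/\rho)$, where $\beta$ measures how fast the unit sphere leaves its supporting hyperplanes. The sites are arbitrary sets, distances need not be attained, and the perturbation need not be small. The constant equals $4\rho^2/\eta^2$ in inner product spaces, and it is finite for all $\eta,\rho$ if and only if the space is uniformly convex. We also compute the whole modulus of stability of an inner product space when $\eta<\rho$, study the first order constant for diagrams filling a reflexive space, and prove Lipschitz stability for compact sites in general position under every finite dimensional norm.
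\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Background}
A family of sets, called sites, divides the space around it into Voronoi cells: the cell of a site consists of the points for which no other site is nearer. For the theory and its uses see \cite{Aurenhammer,OBSC}. Sites that come from measurement or computation are known only approximately, which leads to the following question.

\begin{question}\label{ques:main}
If every site is changed by at most $\Delta$, by how much can a cell change?
\end{question}

Qualitative answers in Euclidean spaces were given by Groemer \cite{Groemer} for lattices and by Ponce and Santib\'a\~nez \cite{PS} for the bisector of two compact sets. The strongest general answer known to us is due to Reem \cite{Reem11}. He considers a closed convex subset $X$ of a uniformly convex space, and sites in $X$ to which all distances are attained. The sites are at least $\eta$ apart, and each point of $X$ is at distance less than $\rho$ from at least two of them. He proves that, for $\epsilon<\eta/6$, the cells change by less than $\epsilon$ when the sites change by less than $C\epsilon^2$, with an explicit $C$. If the sites keep away from the boundary of $X$, then $C\epsilon^2$ can be replaced by $C'\epsilon$, where $C'$ depends on their distance to the boundary. He remarks that these estimates are not optimal.

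In \cite{Reem12} Reem treats finite dimensional norms that are not uniformly convex. There he obtains continuity, without a rate, for finitely many compact sites in general position, provided that the unit sphere has a so-called finite face decomposition. Topological properties of the cells are established in \cite{Reem13}.

\subsection{Contribution of this paper}
We answer Question \ref{ques:main} with the best possible Lipschitz constant, in every normed space (Theorem \ref{thm:main}). The estimate is linear in $\Delta$ whether or not the sites touch the boundary, it needs no attainment of distances, and it applies to the bisectors too. Its sharpness yields a converse to the theorem of \cite{Reem11}: stability with a modulus depending only on $\eta$ and $\rho$ characterizes uniform convexity.

Three further results complete the picture. In inner product spaces we find the exact worst-case change of a cell for every $\Delta$. For diagrams that fill the whole space we identify the first order constant, which can be smaller. Finally, we remove the finite face decomposition from the theorem of \cite{Reem12} and obtain a linear rate there as well.

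The plan of the upper bounds, namely to slide a point of a cell towards its site until its membership survives the perturbation, is taken from \cite{Reem11}. What is new is the exact rate of gain along this segment (Lemma \ref{lem:key}), and the constructions showing that no other motion does better.

\subsection{The structure of the paper}
Section \ref{sec:Def} fixes the notation and Section \ref{sec:Formal} makes the question precise. Section \ref{sec:Relevance} describes some consequences. The theorems are stated in Section \ref{sec:Main}. Counterexamples and open problems follow in Sections \ref{sec:Counter} and \ref{sec:Concluding}. The proofs occupy three appendices (Sections \ref{sec:App1}--\ref{sec:App3}).

\section{Notation and basic definitions}\label{sec:Def}

Throughout, $(E,|\cdot|)$ is a real normed space of dimension at least $2$, not necessarily complete. Complex spaces are regarded as real ones. The unit sphere is $S$, the dual norm is $\|\cdot\|$, and for $v\ne0$ we put
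\[
J(v)=\{f\in E^*:\ \|f\|=1,\ f(v)=|v|\}.
\]
The letter $X$ denotes a convex subset of $E$, not necessarily closed. For nonempty sets $P,A$ we write $d(x,A)=\inf_{a\in A}|x-a|$ and $d(P,A)=\inf_{p\in P}d(p,A)$. Their Hausdorff distance is
\[
D(P,A)=\max\Big\{\sup_{p\in P}d(p,A),\ \sup_{a\in A}d(a,P)\Big\}.
\]

\begin{defin}
For nonempty $P,A\subseteq X$, let $\dom(P,A)=\{x\in X: d(x,P)\le d(x,A)\}$. A \emph{tuple} in $X$ is a family $\PP=(P_k)_{k\in K}$ of at least two nonempty subsets of $X$, the \emph{sites}. With $A_k=\bigcup_{j\ne k}P_j$, the \emph{cell} and the \emph{bisector} of $P_k$ are
\[
R_k=\dom(P_k,A_k),\qquad H_k=\{x\in X: d(x,P_k)=d(x,A_k)\}.
\]
For a second tuple $\PP'=(P'_k)_{k\in K}$ in $X$ we use the symbols $A'_k,R'_k,H'_k$, and we set $D(\PP,\PP')=\sup_k D(P_k,P'_k)$.
\end{defin}

\begin{defin}
Let $\eta,\rho>0$. A tuple is an \emph{$(\eta,\rho)$-tuple} if
\[
d(P_j,P_k)\ge\eta\quad(j\ne k),\qquad d\Big(x,\bigcup_{k\in K}P_k\Big)<\rho\quad(x\in X).
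\]
\end{defin}

A segment from $P_k$ to $A_k$ meets $H_k$, and points of $H_k$ are at distance at least $\eta/2$ from all sites. So $\eta<2\rho$, and we always assume this. The hypotheses of \cite{Reem11} are stronger: they require $d(x,A_k)<\rho$ for all $x$ and $k$, which forces $\eta<\rho$.

\begin{defin}
For $0<c<2$ let
\begin{align*}
\delta(c)&=\inf\{1-|u+v|/2:\ u,v\in S,\ |u-v|\ge c\},\\
\beta(c)&=\inf\{1-f(u):\ u,v\in S,\ |u-v|>c,\ f\in J(v)\}.
\end{align*}
The space is \emph{uniformly convex} if $\delta(c)>0$ for all $c$.
\end{defin}

The function $\delta$ is the usual modulus of convexity. Quantities such as $\beta$ go back to Bynum \cite{Bynum}. With $\ge$ in place of $>$, it is the modulus $\varphi^-$ of Ivanov and Martini \cite{IM}. In an inner product space $\beta(c)=c^2/2$. In general $\beta(c)\ge 2\delta(c)$, and $\beta(c)\le2\delta(3c)$ for $c<2/3$ (Lemma \ref{lem:beta}). Thus $E$ is uniformly convex exactly when $\beta$ is positive.

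\section{Exact formulation of the question and informal statement of the answer}\label{sec:Formal}

Fix $E$, $\eta$ and $\rho$. The \emph{modulus of stability} is
\[
\Omega(\Delta)=\sup D(R_k,R'_k),
\]
where the supremum is over all convex $X\subseteq E$, all $(\eta,\rho)$-tuples $\PP$ in $X$, all tuples $\PP'$ in $X$ with $D(\PP,\PP')\le\Delta$, and all $k$. The theorem of \cite{Reem11} gives a bound of order $\sqrt\Delta$ for the tuples which it covers.

\begin{question}
What is the least $L$ such that $D(R_k,R'_k)\le L\,D(\PP,\PP')$ for any two $(\eta,\rho)$-tuples in any convex subset of $E$? How does $\Omega(\Delta)$ behave as $\Delta\to0$?
\end{question}

\begin{answer}
The least constant is $L=2/\beta(\eta/\rho)$, and two point sites in a triangle already show that it cannot be lowered. If $E$ is uniformly convex, then $\Omega(\Delta)\sim L\Delta$. Otherwise $\Omega(\Delta)$ does not even tend to $0$, for suitable $\eta$ and $\rho$.
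\end{answer}

\section{The relevance of the main result}\label{sec:Relevance}

Consider two point sets in a Euclidean space, both with packing radius at least $r_0$ and covering radius at most $r_1$, matched so that each point moves by at most $\Delta$. Theorem \ref{thm:main} says that corresponding cells are within $(r_1/r_0)^2\Delta$ of each other, in every dimension. This gives a linear error bound for the cells of a distorted crystal. The continuity theorem of \cite{Reem11} has been used to compare crystal lattices in \cite{MK}, and to construct zone diagrams in \cite{KRR}.

The rate matters when a tolerance is prescribed. To locate the cells within $\epsilon$, it is enough to know the sites within a fixed multiple of $\epsilon$, even if they lie on the boundary of the region. The general estimate of \cite{Reem11} asks for an accuracy of order $\epsilon^2$.

In function spaces, the distance to a closed nonconvex set is often not attained, so the removal of that hypothesis widens the class of admissible sites. For $\ell_p$ and $L_p[0,1]$ with $1<p<\infty$, Hanner's estimate $\delta(c)\asymp c^{\max\{2,p\}}$ \cite{Hanner} shows that the optimal constant has order $(\rho/\eta)^{\max\{2,p\}}$ as $\rho/\eta\to\infty$.

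\section{The main result and some aspects of its proof}\label{sec:Main}

\begin{thm}\label{thm:main}
Let $E$ be a normed space of dimension at least $2$, let $0<\eta<2\rho$, and put $c=\eta/\rho$.
\begin{enumerate}[(a)]
\item If $\beta(c)>0$, then any two $(\eta,\rho)$-tuples $\PP,\PP'$ in a convex set $X\subseteq E$ satisfy, for every $k$,
\[
\max\{D(R_k,R'_k),\,D(H_k,H'_k)\}\le\frac{2}{\beta(c)}\,D(\PP,\PP').
\]
\item Let $M>\beta(c)$. For every sufficiently small $\Delta>0$ there are a convex hull $X$ of three points and two $(\eta,\rho)$-tuples in $X$, each consisting of two point sites, such that $D(\PP,\PP')=\Delta$ and
\[
\min\{D(R_1,R'_1),\,D(H_1,H'_1)\}\ge\frac{2\Delta}{M}.
\]
If $\eta<\rho$, we can also have $\diam X<\rho$, so that both tuples satisfy the conditions on the sites in \cite{Reem11}.
\end{enumerate}
\end{thm}

When nothing is assumed about the perturbed tuple, the result takes the following form.

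\begin{cor}\label{cor:Omega}
If $E$ is uniformly convex, then
\[
\Omega(\Delta)\le\frac{2\Delta}{\beta\big(\frac{\eta-2\Delta}{\rho+\Delta}\big)}\quad(0<\Delta<\eta/2),
\qquad\lim_{\Delta\to0}\frac{\Omega(\Delta)}{\Delta}=\frac{2}{\beta(\eta/\rho)}.
\]
If $E$ is not uniformly convex, then $\inf_{\Delta>0}\Omega(\Delta)>0$ for some $\eta<\rho$.
\end{cor}

\begin{remark}
In terms of $\delta$, the corollary shows that a perturbation of size at most
\[
\min\Big\{\frac\eta4,\ \epsilon\,\delta\Big(\frac{2\eta}{4\rho+\eta}\Big)\Big\}
\]
changes the cells by at most $\epsilon$, for any $\epsilon>0$. The linear bound of \cite{Reem11}, available only away from the boundary, permits at most $\frac{\epsilon}{16}\delta\big(\frac{\eta}{12\rho+5\eta}\big)$. In the Euclidean case that corresponds to a constant larger than $18000\,\rho^2/\eta^2$, while the true constant is $4\rho^2/\eta^2$.
\end{remark}

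Theorem \ref{thm:main}(a) comes from a pointwise estimate in which $\rho$ does not appear. It therefore also applies to sites that are not relatively dense.

\begin{thm}\label{thm:local}
Let $P,A,P',A'$ be nonempty subsets of a convex set $X\subseteq E$, with $d(P,A)\ge\eta>0$, $D(P,P')\le\Delta$ and $D(A,A')\le\Delta$. Assume that $2\Delta\le\eta$ or that $d(P',A')\ge\eta$. Let $c\in(0,2)$ satisfy $\beta(c)>0$. Then every $y\in\dom(P,A)$ with $c\,d(y,P)<\eta$ satisfies
\[
d(y,\dom(P',A'))\le 2\Delta/\beta(c).
\]
\end{thm}

Inner product spaces are the most stable ones, and for them $\Omega$ can be computed completely.

\begin{thm}\label{thm:Hilbert}
\begin{enumerate}[(a)]
\item The constant $2/\beta(\eta/\rho)$ is at least $4\rho^2/\eta^2$. Equality holds for all $\eta,\rho$ if and only if $E$ is an inner product space.
\item If $E$ is an inner product space and $\eta<\rho$, then
\[
\Omega(\Delta)=\begin{cases}\dfrac{4\Delta(\rho+\Delta)(\rho+2\Delta)}{\eta^2+4\Delta(\rho+\Delta)},&0<\Delta\le\eta/2,\\[2ex]\rho+2\Delta-\eta/2,&\Delta\ge\eta/2.\end{cases}
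\]
The second formula is valid in every normed space.
\end{enumerate}
\end{thm}

The examples in Theorem \ref{thm:main}(b) use the boundary of $X$. To see what happens without a boundary, let $\Ow(\Delta)$ be defined like $\Omega(\Delta)$, but with $X=E$. For $u\in S$ and $0<c<2$ put
\begin{gather*}
F(u,c)=\bigcup\{J(v):\ v\in S,\ |u-v|>c\},\\
\nu(c)=\inf\{\|g-h\|:\ u\in S,\ g\in J(u),\ h\in\conv F(u,c)\}.
\end{gather*}
The function $\nu$ is nondecreasing, and evaluating $g-h$ at $u$ shows that $\nu\ge\beta$.

\begin{thm}\label{thm:whole}
Let $E$ be a reflexive Banach space and $c=\eta/\rho$. With the convention $2/0=\infty$,
\[
\frac{2}{\nu(c)}\le\liminf_{\Delta\to0}\frac{\Ow(\Delta)}{\Delta}\le\limsup_{\Delta\to0}\frac{\Ow(\Delta)}{\Delta}\le\frac{2}{\nu(c-)},
\]
and the lower bound is realized by pairs of $(\eta,\rho)$-tuples. In particular, the limit is $2/\nu(c)$ for all but countably many $c$.

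In Hilbert spaces, and in $\ell_p$ and $L_p[0,1]$ for $1<p<\infty$, we have $\nu=\beta$. In these spaces the constant for the cells in Theorem \ref{thm:main}(a) is therefore optimal already for $X=E$.
\end{thm}

For an individual tuple, convexity of the norm is needed only in the directions that join different sites. For nonempty $\Sigma\subseteq S$ consider the directional modulus (cf.\ \cite{DJS})
\[
\delta_\Sigma(c)=\inf\{1-|u+v|/2:\ |u|,|v|\le1,\ u-v=\lambda z,\ z\in\Sigma,\ \lambda\ge c\}.
\]

\begin{thm}\label{thm:GP}
Let $\PP$ be an $(\eta,\rho)$-tuple in a convex subset of any normed space. Fix $k$, and put
\[
\Sigma=\Big\{\frac{a-p}{|a-p|}:\ p\in P_k,\ a\in A_k\Big\},\qquad\delta_*=\delta_\Sigma\Big(\frac{\eta}{\rho+2\eta}\Big).
\]
If $\delta_*>0$, then every tuple $\PP'$ with $D(\PP,\PP')\le\eta/2$ satisfies
\[
\max\{D(R_k,R'_k),\,D(H_k,H'_k)\}\le\frac{2}{\delta_*}\,D(\PP,\PP').
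\]
We have $\delta_*>0$ whenever $E$ is finite dimensional, $\PP$ consists of finitely many compact sites, and no vector of $\Sigma$ is parallel to a nondegenerate segment in $S$.
\end{thm}

The last condition, imposed for all $k$, is the general position condition of \cite{Reem12}. So Theorem \ref{thm:GP} contains \cite[Theorem 5.1 and Corollary 5.2]{Reem12}, with a linear rate and with no assumption on the faces of the sphere.

The main theorem rests on the following sharp counterpart of the geometric lemma of \cite{Reem11}.

\begin{lem}\label{lem:key}
Let $0<c<2$, and let $y,p,a\in E$ satisfy $|y-p|\le|y-a|$ and $|p-a|>c|y-p|$. Then
\[
|x-a|-|x-p|\ge\beta(c)\,|x-y|\qquad\text{for all }x\in[p,y].
\]
\end{lem}

Its proof rotates $a$ about $p$ until $a$ and $p$ are equidistant from $y$. The monotonicity lemma for normed planes shows that the rotation does not increase $|x-a|$, and afterwards one supporting functional gives the estimate. The same monotonicity lemma shows that, inside a suitable triangle, moving straight towards $p$ is the fastest way into its cell. This is why the upper and lower bounds agree.

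\section{Counterexamples}\label{sec:Counter}

The examples in \cite[Section 6]{Reem11} show that neither separation nor density can be dropped from a bound on $D(R_k,R'_k)$. Here are three other limits to possible improvements.

\begin{expl}[Point sites in $\R^n$ do not allow a better constant]\label{ex:Delone}
Let $X$ be the Euclidean space $\R^n$, $n\ge2$, and let $\eta<\rho$. Fix $e\in(\eta/\rho,1)$ and $s\in(\eta/e,\rho)$. Take a unit vector $u$, and unit vectors $v_\pm$ symmetric about the line $\R u$ with $|u-v_\pm|=e$. Then $|v_+-v_-|\ge e$. Extend $\{su,sv_+,sv_-\}$ to a maximal $se$-separated subset of $sS$, and then to a maximal $se$-separated subset of $\{|x|\ge s\}$. These points are the sites. Every point with $|x|\ge s$ is within $se$ of a site. By convexity, every point with $|x|\le s$ is within $s$ of a site on $sS$.

Move $su$ to $(s+\Delta)u$ and $sv_\pm$ to $(s-\Delta)v_\pm$. For small $\Delta$ both configurations are $(\eta,\rho)$-tuples. The origin lies in the cell of $su$. A point $z$ of the perturbed cell satisfies $|z-(s+\Delta)u|^2\le|z-(s-\Delta)v_\pm|^2$, and averaging over the two signs gives
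\[
4s\Delta\le\langle z,u\rangle\big(4\Delta+(s-\Delta)e^2\big).
\]
So the cell changes by at least $4s\Delta/(4\Delta+se^2)$. Letting $\Delta\to0$ and then $e\to\eta/\rho$, we recover the constant $4\rho^2/\eta^2$.
\end{expl}

\begin{expl}[The moduli $\beta$ and $\nu$ differ]\label{ex:hex}
Equip $\R^2$ with the norm $\max\{|x_1|,|x_2|,|x_1-x_2|\}$, whose sphere is a hexagon with edges of length $1$. The choice $v=(1,0)$, $f(x)=x_1$, $u=(1-\lambda,1)$ with $0<\lambda\le1$ gives $|u-v|=1+\lambda$ and $1-f(u)=\lambda$. Hence $\beta(c)\le c-1$ for $1<c<2$.

On the other hand, unit vectors at distance more than $1$ share no edge. So $J(u)$ is a face of the dual hexagon, and $F(u,1)$ lies in the convex hull of the vertices outside that face. There are finitely many faces, so $\nu(1)>0$. As $\eta/\rho\downarrow1$, the constant of Theorem \ref{thm:main} tends to infinity, whereas that of Theorem \ref{thm:whole} stays bounded.
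\end{expl}

\begin{expl}[Strict convexity does not suffice]\label{ex:strict}
On the sequence space $c_0$, with unit vectors $e_n$, consider the strictly convex norm $|x|^2=\|x\|_\infty^2+\sum_j2^{-j}x_j^2$. Let $X$ be the closed ball of radius $3$ about $0$, and put
\[
P=\{e_1+e_n/2:\ n\ge2\},\qquad A=\{e_1-e_n/2:\ n\ge2\}.
\]
Then $d(P,A)\ge1/2$. For $\|z\|_\infty<1/4$ and $0\le\Delta\le1$,
\[
|(1+\Delta)e_1\pm e_n/2-z|^2=\tfrac32(1+\Delta-z_1)^2+\sum_{j\ge2}2^{-j}z_j^2+2^{-n}\big(\tfrac14\mp z_n\big).
\]
The last term is positive and tends to $0$. Thus every such $z$ is equidistant from $P$ and $A$, but lies outside $\dom(P+\Delta e_1,A)$ when $\Delta>0$. An arbitrarily small translation of $P$ changes its cell by at least $1/4$.

Since the sphere contains no segments, the last assertion of Theorem \ref{thm:GP} fails for bounded sites in infinite dimensions. The example also confirms the conjecture in \cite[Section 5]{Reem13} that, in a strictly convex space, the bisector of two separated sites can differ from the boundary of the cell.
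\end{expl}

\section{Concluding remarks}\label{sec:Concluding}

Three questions are not settled here. First, for $X=E$ and a general norm, Theorem \ref{thm:whole} is only a first order statement. We do not know whether $2/\nu(c-)$ is a Lipschitz constant for all pairs of $(\eta,\rho)$-tuples in $E$. Second, for a non-Euclidean norm and a fixed $\Delta<\eta/2$ we have bounds for $\Omega(\Delta)$, but no closed formula. Third, the converse in Corollary \ref{cor:Omega} concerns stability that is uniform over tuples. We do not know whether every infinite dimensional space that is not uniformly convex contains a single unstable tuple, as the space of Example \ref{ex:strict} does.

\section{Appendix 1: proof of the main theorem}\label{sec:App1}

For nonempty $P,A,P',A'\subseteq X$ write
\[
\psi(x)=d(x,A)-d(x,P),\qquad\psi'(x)=d(x,A')-d(x,P').
\]
If $D(P,P')\le\Delta$ and $D(A,A')\le\Delta$, then
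\begin{equation}\label{eq:psi}
|\psi-\psi'|\le2\Delta.
\end{equation}
This applies to $P=P_k$, $A=A_k$ whenever $D(\PP,\PP')\le\Delta$. If $d(P,A)\ge\eta$, then $\psi(x)\ge\eta-2d(x,P)$. Moving $y\in X$ along a segment towards an almost nearest point of $P$, we get
\begin{equation}\label{eq:ball}
d(y,\dom(P,A))\le\max\{0,\,d(y,P)-\eta/2\}.
\end{equation}

We begin with elementary properties of $\beta$. Comparisons with $\delta$ similar to those in part (a) appear in \cite{IM}.

\begin{lem}\label{lem:beta}
\begin{enumerate}[(a)]
\item The function $\beta$ is nondecreasing, and $2\delta(c)\le\beta(c)\le c$. Moreover, $\beta(c)\le2\delta(3c)$ for $c<2/3$.
\item The value $\beta(c)$ does not change if $u$ is allowed to range over the closed unit ball.
\item If $E$ is uniformly convex, then $\beta$ is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Monotonicity is clear. For $u,v\in S$ and $f\in J(v)$,
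\[
2-|u+v|\le1-f(u)=f(v-u)\le|u-v|.
\]
Since $S$ is connected, $|u-v|$ takes all values in $[0,2]$, and $2\delta(c)\le\beta(c)\le c$ follows. Now let $u_1,u_2\in S$ with $|u_1-u_2|\ge3c$. Choose $v\in S$ with $u_1+u_2=|u_1+u_2|v$, and $f\in J(v)$. The nonnegative numbers $1-f(u_i)$ have sum $2-|u_1+u_2|$, and one of the $u_i$ is at distance more than $c$ from $v$. Hence $\beta(c)\le2-|u_1+u_2|$.

(b) Let $|u|\le1$, $|u-v|>c$ and $f\in J(v)$. A line through $u$ parallel to $\ker f$ meets the ball in a segment with endpoints in $S$. On this segment $f$ is constant, and by convexity one endpoint is at distance more than $c$ from $v$.

(c) Right continuity follows from the strict inequality in the definition. Fix $c$, and put $\kappa=\min\{1,(2-c)/c\}$ and $b=\beta(\kappa/2)>0$. For $0<\gamma<\min\{b,c\}$ we show that
\[
\beta(c)\le\beta(c-\gamma)+2\gamma/b.
\]
Let $u,v\in S$, $f\in J(v)$ and $e=|u-v|>c-\gamma$. If $e>c$, then $\beta(c)\le1-f(u)$. Otherwise put $q=(u-v)/e$ and take $g\in J(q)$. We have
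\[
|u-q|=\frac{|v-(1-e)u|}{e}\ge\frac{1-|1-e|}{e}\ge\kappa,
\]
so $1-g(u)\ge b$. The point $u'=u+(\gamma/b)(q-u)$ lies in the unit ball, and $|u'-v|\ge g(u'-v)\ge e+\gamma>c$. By (b), $\beta(c)\le1-f(u')\le1-f(u)+2\gamma/b$. Taking the infimum proves the claim.
\end{proof}

The next statement is the classical monotonicity lemma; see \cite{MSW}. We include its short proof.

\begin{lem}\label{lem:mono}
If $|b'|=|b|$ and $b'=\alpha w+\lambda b$ with $\alpha,\lambda\ge0$, then $|w-b'|\le|w-b|$.
\end{lem}

\begin{proof}
Let $\sigma=\alpha+\lambda$. If $\sigma\ge1$, the point $m=b'/\sigma$ lies on both $[w,b]$ and $[0,b']$. Therefore
\[
|w-b'|+|b|\le|w-m|+|m-b'|+|b-m|+|m|=|w-b|+|b'|.
\]
If $\sigma<1$, the identity $b'=\sigma b+\alpha(w-b)$ gives $(1-\sigma)|b|\le\alpha|w-b|$. Since $w-b'=(1-\alpha)(w-b)+(1-\sigma)b$, the result follows.
\end{proof}

We record a consequence. Let $p\ne0$, let $z$ be a nonnegative linear combination of $p$ and $a$, and put $z_0=|z|p/|p|$. Then
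\begin{equation}\label{eq:sector}
|z-a|\le|z_0-a|,\qquad|z-p|\ge|z_0-p|.
\end{equation}
The first inequality is Lemma \ref{lem:mono} with $(w,b,b')=(a,z_0,z)$. The second is the triangle inequality.

\begin{proof}[Proof of Lemma \ref{lem:key}]
The case $y=p$ is trivial. After translating and rescaling, we may assume that $y=0$, $p=u\in S$ and $x=\tau u$. By continuity we may take $0\le\tau<1$. Put $b=a-u$ and $e=|b|>c$. We must show that $|x-a|\ge1-\tau+\tau\beta(c)$.

If $e\ge2$, then $|x-a|\ge e-(1-\tau)\ge1-\tau+2\tau$, which suffices. If $b=eu$, then $|x-a|=1-\tau+e$, which suffices because $e>c\ge\beta(c)$.

In the remaining case $e<2$ and the segment $[b,-u]$ avoids $0$. Its radial projection onto $eS$ is a path from $b$ to $-eu$. Since $|u+b|=|a|\ge1$ and $|u-eu|<1$, the path contains a point $b'$ with $v:=u+b'\in S$. This $b'$ is a nonnegative combination of $b$ and $w:=x-u=-(1-\tau)u$. By Lemma \ref{lem:mono},
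\[
|x-a|=|w-b|\ge|w-b'|=|x-v|.
\]
Finally, $|u-v|=e>c$. So any $f\in J(v)$ gives
\[
|x-v|\ge f(v-\tau u)=1-\tau+\tau(1-f(u))\ge1-\tau+\tau\beta(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $R'=\dom(P',A')$, $r=d(y,P)$, $\beta=\beta(c)$ and $t_0=2\Delta/\beta$.

Suppose first that $t_0<r$, and let $t_0<t\le r$. Choose $\gamma>0$ so small that
\[
\beta t-\gamma\ge2\Delta,\qquad\eta-\gamma>c(r+\gamma).
\]
Take $p\in P$ with $|y-p|\le r+\gamma$, and let $x\in[p,y]\subseteq X$ satisfy $|x-y|=t$. Given $a\in A$, we have $|y-a|\ge r>0$. Let $a_1\in E$ be obtained by moving $a$ a distance $\gamma$ radially away from $y$. Then $|y-a_1|\ge|y-p|$ and $|p-a_1|\ge\eta-\gamma>c|y-p|$. Lemma \ref{lem:key} gives
\[
|x-a|\ge|x-a_1|-\gamma\ge|x-p|+\beta t-\gamma\ge|x-p|+2\Delta.
\]
Hence $\psi(x)\ge2\Delta$, and $x\in R'$ by \eqref{eq:psi}. Letting $t\downarrow t_0$, we obtain $d(y,R')\le t_0$.

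Suppose now that $r\le t_0$. If $2\Delta\le\eta$, then $\psi\ge2\Delta$ on $P$. So $P\subseteq R'$ and $d(y,R')\le r\le t_0$. If $2\Delta>\eta$, then $d(P',A')\ge\eta$ by assumption. Since $r<\eta/c$ and $\beta\le c<2$,
\[
d(y,P')-\frac\eta2\le r+\frac{2\Delta-\eta}{2}\le\frac\eta\beta+\frac{2\Delta-\eta}{\beta}=t_0.
\]
Now \eqref{eq:ball}, applied to $P'$ and $A'$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We may assume that $\Delta=D(\PP,\PP')$ is finite. Put $t_0=2\Delta/\beta(c)$. If $y\in R_k$, then $d(y,P_k)=d(y,\bigcup_jP_j)<\rho$, so $c\,d(y,P_k)<\eta$. Theorem \ref{thm:local} gives $d(y,R'_k)\le t_0$.

If $y\in H_k$, we may also apply Theorem \ref{thm:local} with $P_k$ and $A_k$ interchanged. So for every $t>t_0$ the convex set $\{x\in X:|x-y|<t\}$ contains a point where $\psi'\ge0$ and a point where $\psi'\le0$. It therefore meets $H'_k$, and $d(y,H'_k)\le t_0$. Interchanging the two tuples completes the proof.
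\end{proof}

The lower bounds come from the following construction.

\begin{prop}\label{prop:triangle}
Let $u,v\in S$, $f\in J(v)$ and $e=|u-v|$. Let $s>t>0$ and $t(1-f(u))<2\Delta<s$. Then there are a convex hull $X$ of three points and tuples $\PP=(\{p\},\{a\})$ and $\PP'=(\{p'\},\{a'\})$ in $X$, with $D(\PP,\PP')=\Delta$, such that:
\begin{enumerate}[(i)]
\item $|p-a|\ge se-2\Delta$ and $|p'-a'|\ge se-2\Delta$;
\item each point of $X$ is within $s+t+\Delta$ of a site of $\PP$ and of a site of $\PP'$, and $\diam X\le\max\{s+t,\,se+\Delta\}$;
\item $0\in H'_1$ and $d(0,R_1)\ge t$.
\end{enumerate}
In particular, $D(R_1,R'_1)\ge t$ and $D(H_1,H'_1)\ge t$.
\end{prop}

\begin{proof}
Put $x=tu$ and $b=tu+sv$. Then
\begin{equation}\label{eq:b}
0<s+t-2\Delta<f(b)\le|b|\le s+t.
\end{equation}
With $w=b/|b|$, define
\begin{alignat*}{2}
p&=(s+t)u,&\qquad a&=(s+t-2\Delta)w,\\
p'&=(s+t-\Delta)u,&\qquad a'&=(s+t-\Delta)w,
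\end{alignat*}
and let $X=\conv\{0,p,a'\}$. This set contains all four points, and $D(\PP,\PP')=\Delta$.

We have $|p-b|=se$. By \eqref{eq:b}, $|a-b|\le2\Delta$ and $|a'-b|\le\Delta$. This gives (i) and the bound on the diameter. Any $z\in X$ lies on a segment $[0,q]$ with $q\in[p,a']$. One of the points $p,a'$ is within $|p-a'|/2\le s+t$ of $q$. It is also within $s+t$ of $0$, and hence of $z$. Each tuple has a site within $\Delta$ of that point, which proves (ii).

Clearly $0\in H'_1$. By \eqref{eq:b}, $a=\lambda b$ with $0<\lambda<1$, so
\[
|x-a|\le\lambda|x-b|+(1-\lambda)|x|=\lambda s+(1-\lambda)t<s.
\]
Let $z\in X$ with $|z|\le t$, and put $z_0=|z|u$. By \eqref{eq:sector},
\[
|z-a|\le|z_0-a|\le t-|z|+|x-a|<s+t-|z|\le|z-p|.
\]
Thus $z\notin R_1$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $u,v\in S$ and $f\in J(v)$ with $e=|u-v|>c$ and $1-f(u)<M$. Choose $s\in(\eta/e,\rho)$. If $\eta<\rho$, take $s$ so close to $\eta/e$ that $se<\rho$. For all small $\Delta$, Proposition \ref{prop:triangle} applies with $t=2\Delta/M$ and gives tuples with the required properties.
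\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Omega}]
If $\PP$ is an $(\eta,\rho)$-tuple and $D(\PP,\PP')\le\Delta<\eta/2$, then both are $(\eta-2\Delta,\rho+\Delta)$-tuples. So the inequality follows from Theorem \ref{thm:main}(a). The limit then follows from Lemma \ref{lem:beta}(c) and Theorem \ref{thm:main}(b).

If $E$ is not uniformly convex, then $\beta(c_1)=0$ for some $c_1\in(0,1]$, by Lemma \ref{lem:beta}(a). Let $\eta=c_1/4$, $\rho=1$, $t=c_1/8$ and $0<\Delta<c_1/16$. Choose $u,v\in S$ and $f\in J(v)$ with $e=|u-v|>c_1$ and $t(1-f(u))<2\Delta$. Put $s=c_1/(2e)$, so that $c_1/4\le s<1/2$. Proposition \ref{prop:triangle} gives two $(\eta,\rho)$-tuples at distance $\Delta$ whose first cells are at distance at least $c_1/8$. Hence $\Omega(\Delta)\ge c_1/8$ for all $\Delta>0$.
\end{proof}

\section{Appendix 2: inner product spaces and the whole space}\label{sec:App2}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}(a)]
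Ivanov and Martini \cite[Theorem 1]{IM} proved that every Banach space of dimension at least $2$ satisfies
\[
\inf\{1-f(u):\ u,v\in S,\ |u-v|\ge e,\ f\in J(v)\}\le e^2/2\qquad(0<e\le2).
\]
Apply this to a plane in $E$, extend the functionals to $E$, and let $e\downarrow c$. This gives $\beta(c)\le c^2/2$.

In an inner product space $1-f(u)=|u-v|^2/2$, so equality holds. Conversely, if equality holds for all $c$, then $1-f(u)\ge|u-v|^2/2$ for all $u,v\in S$ and $f\in J(v)$. Adding the same inequality for $-u$, we get $|u+v|^2+|u-v|^2\le4$ for all $u,v\in S$. By the Day--Schoenberg theorem \cite{Schoenberg,Amir}, a norm with this property comes from an inner product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}(b)]
We omit the index $k$. If $y\in R'\setminus R$, then
\begin{equation}\label{eq:out}
d(y,A)<\rho,\qquad d(y,P)\le d(y,A)+2\Delta.
\end{equation}

\emph{The case $\Delta\ge\eta/2$, in any normed space.} By \eqref{eq:out} and \eqref{eq:ball}, every point of $R'$ is within $\rho+2\Delta-\eta/2$ of $R$. Every point of $R$ is within $\rho+\Delta\le\rho+2\Delta-\eta/2$ of $P'\subseteq R'$. For the lower bound, identify a line in $E$ with $\R$, take $r\in(\eta/2,\rho)$, and let
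\[
X=[0,r+2\Delta],\quad P=\{r+2\Delta\},\quad A=[r,r+2\Delta-\eta],\quad P'=A'=\{r+\Delta\}.
\]
Then $0\in R'$ and $d(0,R)=r+2\Delta-\eta/2$. Let $r\uparrow\rho$.

\emph{The case $\Delta\le\eta/2$.} Put $\kappa=4\Delta(\rho+\Delta)$. For $x=\theta p+(1-\theta)y$ we have
\begin{equation}\label{eq:affine}
|x-a|^2-|x-p|^2=\theta|p-a|^2+(1-\theta)\big(|y-a|^2-|y-p|^2\big),
\end{equation}
because the left side is an affine function of $x$.

Let $y\in R'\setminus R$. By \eqref{eq:out} there is $p\in P$ with $|y-p|<\rho+2\Delta$ and $|y-p|^2-d(y,A)^2<\kappa$. For $\theta=\kappa/(\eta^2+\kappa)$, identity \eqref{eq:affine} shows that $x\in R$. Hence
\[
d(y,R)\le\frac{(\rho+2\Delta)\kappa}{\eta^2+\kappa}.
\]

Let $y\in R$. As $d(y,P)<\rho$, there is $p\in P$ such that $\ell=|y-p|<\rho$ and $\ell^2-d(y,P)^2\le4\Delta(\rho-\ell)$. Take $\theta=\kappa/(\eta^2+4\Delta\rho)$. Then $\theta\le1$ and $\theta\eta^2=4\Delta((1-\theta)\rho+\Delta)$. By \eqref{eq:affine}, every $a\in A$ satisfies
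\[
|x-a|^2-|x-p|^2\ge\theta\eta^2-4\Delta(1-\theta)(\rho-\ell)=4\Delta|x-p|+4\Delta^2.
\]
So $\psi(x)\ge2\Delta$ and $x\in R'$. Consequently
\[
d(y,R')\le\frac{\rho\kappa}{\eta^2+4\Delta\rho}\le\frac{(\rho+2\Delta)\kappa}{\eta^2+\kappa},
\]
where the last step follows by clearing denominators. This proves the upper bound.

For the lower bound let $\eta<r<\rho$. Choose $p,a$ with $|a|=r$, $|p|=r+2\Delta$ and $|p-a|=\eta$. Let $p',a'$ be their positive multiples of norm $r+\Delta$, and let $X=\conv\{0,p,a'\}$. All vertices of $X$ are within $r$ of $a$, so $(\{p\},\{a\})$ is an $(\eta,\rho)$-tuple. Also $0\in R'$.

If $z\in R$, then by \eqref{eq:sector} the point $\theta p$ with $\theta=|z|/|p|$ is in $R$ too. Put $\kappa_r=4\Delta(r+\Delta)$. Identity \eqref{eq:affine} with $y=0$ gives $\theta\eta^2\ge(1-\theta)\kappa_r$. Hence $d(0,R)\ge(r+2\Delta)\kappa_r/(\eta^2+\kappa_r)$. Let $r\uparrow\rho$.
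\end{proof}

For Theorem \ref{thm:whole} we use two standard results.
\begin{itemize}
\item The Bishop--Phelps--Bollob\'as theorem \cite{Bollobas}. For every $\sigma>0$ there is $\sigma'>0$ with the following property. In a Banach space, if $u\in S$, $\|g\|\le1$ and $g(u)\ge1-\sigma'$, then there are $u'\in S$ and $g'\in J(u')$ with $|u-u'|<\sigma$ and $\|g-g'\|<\sigma$.
\item A reflexive space is an Asplund space, so its norm is Fr\'echet differentiable on a dense set \cite{Phelps}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
\emph{The upper bound.} Let $0<m<\nu(c-)$; note that $m<2$. Choose $c_1<c_2<c$ with $\nu(c_1)>m$. Choose $\eta_1<\eta$ and $\rho_1>\rho$ with $\eta_1>c_2\rho_1$. We claim that the following holds for all sufficiently small $t>0$ and all $\gamma\in(0,t)$:
\begin{quote}
if $d(P,A)\ge\eta_1$, $\psi(y)\ge0$ and $d(y,P)<\rho_1$, then some $x\in E$ satisfies $|x-y|\le t$ and $\psi(x)\ge mt-\gamma$.
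\end{quote}
The threshold for $t$ will not depend on $P,A,y$. For small $\Delta$, both tuples in the definition of $\Ow(\Delta)$ are $(\eta_1,\rho_1)$-tuples. The claim, with $t$ slightly larger than $2\Delta/m$, and \eqref{eq:psi} then give $\Ow(\Delta)\le2\Delta/m$, as required.

To prove the claim let $y=0$, and take $p\in P$ with $r=|p|<\min\{d(0,P)+\gamma,\rho_1\}$. If $r\le\eta_1/3$, then $\psi(0)\ge\eta_1/3\ge mt$ for small $t$. Otherwise let $u=p/r$ and
\[
G=\{g\in E^*:\ \|g\|\le1,\ g(u)\ge1-6t/\eta_1\}.
\]
Put $\sigma=\min\{c_2-c_1,\nu(c_1)-m\}$. For small $t$, each $g\in G$ is within less than $\sigma$ of some $g'\in J(u')$ with $u'\in S$ and $|u-u'|<\sigma$. Since $F(u,c_2)\subseteq F(u',c_1)$, we get $\|g-h\|\ge m$ for all $h\in\conv F(u,c_2)$. So the convex set $G-\conv F(u,c_2)$ misses the open ball of radius $m$ in $E^*$. By separation and reflexivity, there is $z\in S$ with
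\[
g(z)-f(z)\ge m\qquad(g\in G,\ f\in F(u,c_2)).
\]

Let $x=tz$ and $g\in J(p-x)$. Then $g(p)\ge r-2t$, so $g\in G$. Moreover, $|p-x|=g(p-x)\le r-tg(z)$. Now take $a\in A$, and note that $|a|>r-\gamma>r-t$. If $|a|\ge r+4t$, then $|a-x|-|p-x|\ge2t\ge mt$. If $|a|<r+4t$, then $v=a/|a|$ satisfies
\[
r|u-v|\ge|p-a|-4t\ge\eta_1-4t>c_2r
\]
for small $t$. Any $f\in J(v)$ then belongs to $F(u,c_2)$, and
\[
|a-x|\ge|a|-tf(z)\ge r-\gamma-tf(z)\ge|p-x|+mt-\gamma.
\]
This proves the claim.

\emph{The lower bound.} For $u\in S$, let $F_0$ be the set of Fr\'echet derivatives of the norm at those $v\in S$ with $|u-v|>c$ where the derivative exists. We first show that $F(u,c)$ lies in the closed convex hull of $F_0$.

Let $v\in S$, $|u-v|>c$, $f\in J(v)$ and $z\in E$. Choose points $w_n$ of Fr\'echet differentiability with $|w_n-v-z/n|\le n^{-2}$, and let $f_n\in J(w_n)$ be the derivatives. By homogeneity, $f_n\in F_0$ for large $n$. From $(f_n-f)(w_n-v)\ge0$ we get $f_n(z)\ge f(z)-2/n$. Thus $f(z)\le\sup_{f_0\in F_0}f_0(z)$ for all $z$, and the assertion follows by separation and reflexivity.

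Now let $M>\nu(c)$. By the above, there are $u\in S$, $g\in J(u)$ and a convex combination $h=\sum_{i=1}^n\lambda_if_i$ with $\|g-h\|<M$, where $f_i$ is the Fr\'echet derivative at $v_i\in S$ and $e=\min_i|u-v_i|>c$. Take $s\in(\eta/e,\rho)$, put $Z=\{x:|x-su|\ge2s\}$, and define
\begin{alignat*}{2}
P_1&=\{su\},&\qquad P_2&=Z\cup\{sv_i:i\le n\},\\
P'_1&=\{(s+\Delta)u\},&\qquad P'_2&=Z\cup\{(s-\Delta)v_i:i\le n\}.
\end{alignat*}
Every point of $E$ is within $s$ of $su$ or of $Z$. So for small $\Delta$ both tuples are $(\eta,\rho)$-tuples, and their distance is $\Delta$. Also $0\in R_1$.

Let $\gamma=M-\|g-h\|$. By differentiability and homogeneity there is $t_0>0$ such that
\[
|(s-\Delta)v_i-z|\le s-\Delta-f_i(z)+\gamma|z|\qquad(|z|\le t_0,\ \Delta\le s/2,\ i\le n).
\]
If $z\in R'_1$ and $|z|\le t_0$, then
\[
s+\Delta-g(z)\le|(s+\Delta)u-z|\le\sum_i\lambda_i|(s-\Delta)v_i-z|\le s-\Delta-h(z)+\gamma|z|.
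\]
Hence $2\Delta\le M|z|$. So $D(R_1,R'_1)\ge\min\{t_0,2\Delta/M\}$, which gives the lower bound.

\emph{The equality $\nu=\beta$.} In the spaces listed, $J$ is single-valued and norm continuous on $S$. Let $u,v\in S$ with $|u-v|>c$, and let $g,f$ be their norming functionals. It suffices to show that $\nu(c)\le1-f(u)$.

In a Hilbert space, let $\tilde v$ be the reflection of $v$ in the line $\R u$. Then $|u-\tilde v|>c$, and the average of the norming functionals of $v$ and $\tilde v$ is $h=f(u)g$. So $\nu(c)\le\|g-h\|=1-f(u)$.

In $\ell_p$ or $L_p[0,1]$, by approximation we may assume that $u$ and $v$ lie in the span of finitely many disjointly supported unit vectors. We may also assume that the coordinates of $u$ there satisfy $|u_i|^p=k_i/n$ with positive integers $k_i$ and $n$. Replace each coordinate $x_i$ by $k_i$ coordinates equal to $\operatorname{sign}(u_i)k_i^{-1/p}x_i$. This is a linear isometry into $\ell_p^n$. It sends $u$ to $n^{-1/p}(1,\dots,1)$, and it preserves $|u-v|$ and $f(u)$.

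Identify $\ell_p^n$ with the span of $n$ disjointly supported unit vectors of $E$. The norming functional of a vector in this span is a combination of the norming functionals of those $n$ vectors, with the usual $\ell_p^n$ coefficients. All coordinate permutations of $v$ have the same distance from $u$. The average $h$ of their norming functionals has equal coefficients, so it is a multiple of $g$. Evaluating at $u$ gives $h=f(u)g$. Again $\nu(c)\le1-f(u)$.
\end{proof}

\section{Appendix 3: sites in general position}\label{sec:App3}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
Write $P=P_k$, $A=A_k$ and $\Delta=D(\PP,\PP')$. We first show that, for $p\in P$, $a\in A$, $|y-p|\le\rho+\eta$ and $x\in[p,y]$,
\begin{equation}\label{eq:dir}
|x-a|-|x-p|\ge2\delta_*|x-y|-2\max\{0,\,|y-p|-|y-a|\}.
\end{equation}
Assume that $y=0$ and $x=\tau p$. Put $N=\max\{|p|,|a|\}$ and $b=|a|-|p|$. Choose $f$ with $\|f\|\le1$ and $f(a)=|a|$. The points $a/N$ and $p/N$ lie in the unit ball. Their difference has direction in $\Sigma$, and its length is at least
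\[
\frac{|a-p|}{|p|+|a-p|}\ge\frac{\eta}{\rho+2\eta}.
\]
Since $2N=|a|+|p|+|b|$, it follows that
\[
2N\delta_*\le2N-|a+p|\le2N-|a|-f(p)=|b|+|p|-f(p).
\]
Therefore
\[
|x-a|-|x-p|\ge f(a-\tau p)-(1-\tau)|p|=b+\tau(|p|-f(p))\ge b-\tau|b|+2\delta_*\tau|p|,
\]
which gives \eqref{eq:dir}.

Next, let $\mu,\mu'\in[0,\eta]$, and let $y\in X$ satisfy $\psi(y)\ge-\mu$. We claim that
\begin{equation}\label{eq:level}
d\big(y,\{x\in X:\psi(x)\ge\mu'\}\big)\le t_0:=\frac{2\mu+\mu'}{2\delta_*}.
\end{equation}
If $d(y,P)\le t_0$, this holds because $\psi\ge\eta$ on $P$. Otherwise let $t_0<t\le d(y,P)$. We have $d(y,P)\le d(y,P\cup A)+\mu<\rho+\eta$. For small $\gamma>0$ choose $p\in P$ with $|y-p|\le d(y,P)+\gamma\le\rho+\eta$, and take $x\in[p,y]$ with $|x-y|=t$. By \eqref{eq:dir}, $\psi(x)\ge2\delta_*t-2\mu-2\gamma$. This is at least $\mu'$ when $\gamma$ is small enough, and \eqref{eq:level} follows.

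By \eqref{eq:psi}, the choice $(\mu,\mu')=(0,2\Delta)$ shows that each point of $R_k$ is within $\Delta/\delta_*$ of $R'_k$. The choice $(\mu,\mu')=(2\Delta,0)$ shows that each point of $R'_k$ is within $2\Delta/\delta_*$ of $R_k$. Since $\delta_{-\Sigma}=\delta_\Sigma$, the same statements hold with $P$ and $A$ interchanged. The bound for the bisectors follows from the intermediate value theorem, as in the proof of Theorem \ref{thm:main}(a).

Finally, suppose that $E$ is finite dimensional and that there are finitely many compact sites. Then $\Sigma$ is compact, so the infimum defining $\delta_*$ is attained. If it were $0$, there would be $u,v$ in the unit ball with $|u+v|=2$ and $u-v=\lambda z$, where $\lambda>0$ and $z\in\Sigma$. Then $[u,v]$ would be a nondegenerate segment in $S$ parallel to $z$, contrary to the hypothesis.
\end{proof}

\end{document}
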